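\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{esem}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\lcm}{lcm}

\title{Factoriality of moduli spaces on K3 surfaces\\ for arbitrary polarizations and stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a projective K3 surface. We compute the group of Weil divisors modulo Cartier divisors on the moduli space of semistable sheaves on $S$, for every Mukai vector and every polarization, generic or not. We do the same for every Bridgeland stability condition in the distinguished component. The answer depends on the Mukai lattice and on a finite root system, and it gives necessary and sufficient conditions for factoriality and for $\Q$-factoriality. We then list the indices of factoriality of the $\Q$-factorial moduli spaces. Generic polarizations give only $1$ and $2$. Arbitrary polarizations give exactly $90$ values, and Bridgeland stability conditions exactly $100$. In both cases the largest is $840$.
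\end{abstract}

\section{Introduction and notations}

Whether every Weil divisor on a moduli space of sheaves is Cartier depends on the strictly semistable points. On a curve the answer is positive, by Dr\'ezet and Narasimhan \cite{DN}. On a surface the polarization matters: Dr\'ezet \cite{D} found non-factorial points for special polarizations of rational surfaces.

For a K3 surface with a generic polarization the problem is solved. Write the Mukai vector as $v=mw$, with $w$ primitive and $w^2>0$. Kaledin, Lehn and Sorger \cite{KLS} proved that the moduli space is locally factorial unless $m=2$ and $w^2=2$. In that case we say that $v$ is \emph{of O'Grady type}. For such $v$, Perego and Rapagnetta \cite[Theorem 1.1]{PR1}, extending \cite{Pe}, showed that the index of factoriality is $2$ if some algebraic class $\gamma$ has $(\gamma,w)=1$, and is $1$ otherwise. Generic Bridgeland stability conditions are treated in \cite{MZ}, \cite{GGO} and \cite{Sa}.

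Less is known without genericity. The contraction given by a general point of a single wall was classified by Bayer and Macr\`i \cite{BM2} for primitive $v$, and by Meachan and Zhang \cite{MZ} for $v$ of O'Grady type. Arbarello and Sacc\`a \cite{AS} proved normality and irreducibility away from totally semistable walls.

Here we remove the genericity assumption from the K3 results of \cite{KLS} and \cite{PR1}. The Mukai vector is arbitrary, and the stability condition may lie on any number of walls of any kind. We do not treat abelian surfaces.

Let $S$ be a complex projective K3 surface of Picard number $\rho$. Let $\Lambda:=\widetilde H(S,\Z)\cap\widetilde H^{1,1}(S)$, with the pairing $((r,\xi,a),(r',\xi',a'))=\xi\cdot\xi'-ra'-r'a$. Orthogonal complements are taken in $\Lambda$ unless we say otherwise. A non-zero class is \emph{spherical} if its square is $-2$, and \emph{isotropic} if its square is $0$.

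Let $\sigma=(Z,\mathcal P)$ belong to Bridgeland's component $\mathrm{Stab}^\dagger(S)$. We write $M_v=M_v(S,\sigma)$ for the moduli space of $\sigma$-semistable objects of class $v$, with its reduced structure, and $M_v^s$ for the stable locus. We assume that $v\ne0$ and $M_v\neq\emptyset$, and we rotate $\sigma$ so that these objects lie in $\cA:=\mathcal P(1/2)$. Set
$$\cH:=\{a\in\Lambda\mid \Re Z(a)=0\}.$$
A class $a\in\cH$ is \emph{effective} if $a^2\geq-2$ and $\Im Z(a)>0$. The Gieseker space $M_v(S,H)$ of any polarization $H$ is a special case (see section 2.2). For it, $\cH$ consists of the classes whose Hilbert polynomial is proportional to that of $v$.

Following \cite{BM2}, we call $v$ \emph{minimal} if $(v,a)\geq0$ for all effective $a$. We say that $v$ is \emph{of stable type} if it is minimal, $v^2>0$, and no isotropic $u\in\cH$ has $(u,v)=1$. By section 3, this holds exactly when $v^2>0$ and $M_v^s\neq\emptyset$.

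To such a $v$ we attach three lattices. The first is
$$N:=\begin{cases}\{\gamma-\frac12(\gamma,w)w\mid\gamma\in\Lambda\}&\text{if $v=2w$ is of O'Grady type,}\\ v^\perp&\text{otherwise.}\end{cases}$$
The second is the sublattice $Q\subseteq N$ spanned by the following set $\Phi$. It consists of the spherical classes of $\cH\cap v^\perp$ and, for each isotropic $u\in\cH$ with $(u,v)=2$, of the class
$$r_u:=\begin{cases}\frac12w-u&\text{if $v=2w$ is of O'Grady type,}\\ v-\frac{v^2}{2}u&\text{otherwise.}\end{cases}$$
The third is the lattice $L$ spanned by $v$ and by the finitely many $a\in\cH$ such that
\begin{equation}\label{eq:L}
a^2\geq-2,\qquad 0\leq(a,v)\leq v^2/2.
\end{equation}
We write $A^1$ for the group of classes of Weil divisors.

\begin{thm}\label{thm:A}
Let $v$ be of stable type. Then $A^1(M_v)\simeq N/Q$, $\Pic(M_v)\simeq L^\perp$, and
$$A^1(M_v)/\Pic(M_v)\simeq N/(Q\oplus L^\perp).$$
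Moreover:
\begin{enumerate}
\item $M_v$ is factorial if and only if $N=Q\oplus L^\perp$.
\item $M_v$ is $\Q$-factorial if and only if $\rk L=\rk Q+1$.
\item Suppose that $v$ is not of O'Grady type. Let $L_x$ be spanned by the classes of the stable factors of a point $x\in M_v$. The divisor class given by $\lambda\in N$ is Cartier at $x$ if and only if $\lambda\in Q+L_x^\perp$.
\end{enumerate}
\end{thm}

For generic $\sigma$ we have $Q=0$ and $L^\perp=v^\perp$. The quotient is then $N/v^\perp$, which is $(\Lambda,w)/2\Z$ in the O'Grady case and trivial otherwise. These are the results of \cite{PR1} and \cite{KLS}, which we use in the proof. The next statement covers all other Mukai vectors.

\begin{thm}\label{thm:B}
Let $v$ be arbitrary. The numerical procedure of Lemma \ref{lem:red} gives a class $v_0$, zero or minimal, with $M_v\simeq M_{v_0}$. If $v_0=0$, this space is a point.

Suppose that $v_0$ is neither zero nor of stable type. Then there are $n\geq1$ and a primitive, effective, minimal isotropic class $u$ such that either $v_0=nu$, or $(u,v_0)=1$ and $v_0^2=2n-2$. The space $M_v$ is the symmetric product $M_u^{(n)}$, and
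$$A^1(M_v)/\Pic(M_v)\simeq\frac{u^\perp/\Z u}{R\oplus R^\perp}\oplus\begin{cases}0&\text{if }n=1,\\ \Z/2\Z&\text{if }n\geq2.\end{cases}$$
Here $R\subseteq u^\perp/\Z u$ is spanned by the spherical classes of $\cH\cap u^\perp$, and $R^\perp$ is taken in $u^\perp/\Z u$.
\end{thm}

For a positive integer $n$ put $c(n):=\sum(q-1)$, where $q$ runs over the prime powers different from $2$ in the factorization of $n$. For example $c(6)=2$ and $c(840)=7+2+4+6=19$.

\begin{thm}\label{thm:C}
Let $n$ be a positive integer.
\begin{enumerate}
\item Some moduli space $M_v(S,H)$ of semistable sheaves on a projective K3 surface has index of factoriality $n$ if and only if $c(n)\leq19$. In this case $v$ can be chosen primitive.
\item Some moduli space $M_v(S,\sigma)$ has index of factoriality $n$ if and only if $c(n)\leq20$.
\end{enumerate}
There are $90$ integers of the first kind and $100$ of the second. In both lists the largest is $840$.
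\end{thm}

Section 2 collects the results we need. Section 3 reduces the problem to classes of stable type. For these, a generic perturbation of $\sigma$ gives a birational morphism onto $M_v$, and in section 4 we show that its exceptional divisors span $Q$. In section 5 we find the line bundles that descend to $M_v$ and prove the three theorems.

\section{Recall on factoriality and on the moduli spaces}

\subsection{Factoriality}

Let $X$ be a normal, irreducible, proper algebraic space. Then $\Pic(X)$ is a subgroup of $A^1(X)$. We call $X$ \emph{factorial} if the quotient is trivial, and \emph{$\Q$-factorial} if it is torsion. The exponent of the quotient is the \emph{index of factoriality}. For a variety, factorial is the same as locally factorial.

If $X'\to X$ is proper and birational with $X'$ normal, then $A^1(X)$ is the quotient of $A^1(X')$ by the classes of the exceptional prime divisors.

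\begin{esem}\label{es:sym}
Let $\widetilde Y\to Y$ be a birational morphism from a projective K3 surface to a normal surface, and let $R\subseteq\Pic(\widetilde Y)$ be spanned by the contracted curves. The singularities of $Y$ are rational double points, so $A^1(Y)=\Pic(\widetilde Y)/R$ and $\Pic(Y)=R^\perp\subseteq\Pic(\widetilde Y)$.

For $n\geq2$ we argue as is done in \cite[section 2.1]{PR1} for smooth surfaces. By \cite{F} we have $\Pic(\widetilde Y^{[n]})=\Pic(\widetilde Y)\oplus\Z e$, where $2e$ is the Hilbert--Chow divisor. The exceptional divisors of $\widetilde Y^{[n]}\to Y^{(n)}$ span $R\oplus2\Z e$. A line bundle coming from $Y^{(n)}$ has degree zero on all contracted curves, so it lies in $R^\perp\oplus0$. Conversely, the external power of a line bundle on $Y$ descends to $Y^{(n)}$. Hence
$$A^1(Y^{(n)})/\Pic(Y^{(n)})\simeq\Pic(\widetilde Y)/(R\oplus R^\perp)\oplus\Z/2\Z.$$
\end{esem}

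\subsection{Recall on stability conditions}

The semistable objects of class $v$ form a stack $\fM_v$ of finite type, with a proper good moduli space \cite{T}, \cite{AHH}. The points of $M_v$ correspond to polystable objects. The stable objects are the simple objects of $\cA$. Their classes are effective, and two non-isomorphic ones satisfy
\begin{equation}\label{eq:ext}
(v(A),v(B))=\ext^1(A,B)\geq0.
\end{equation}
Every effective class is the class of an object of $\cA$: see \cite[Theorem 6.8]{BM1} for generic $\sigma$, and use that semistability is a closed condition on $\sigma$.

By \cite{Br}, the kernel of $Z$ in $\Lambda_\R$ is negative definite and contains no spherical class. So if $0\neq a\in\cH$ and $a^2\geq-2$, exactly one of $\pm a$ is effective. Only finitely many effective classes have $\Im Z$ below a given bound. The space $\ker\Re Z$ has signature $(1,\rho)$, and the effective classes of non-negative square lie in the closure of one half of its positive cone. Two such classes satisfy the Hodge inequality
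$$(a,b)\geq\sqrt{a^2b^2},$$
with equality only if they are proportional.

Let $H$ be any polarization, and let $v=(r,\xi,a)$ be the class of an $H$-semistable sheaf. If $v=(0,0,n)$, the moduli space is $S^{(n)}$. Otherwise we may twist by a power of $H$ and assume $\xi\cdot H>0$. For $t\gg0$, the $H$-semistable sheaves of class $v$ are then the semistable objects for the geometric stability condition with central charge $(e^{itH},\cdot)$; see \cite[section 6]{T}, which builds on \cite[section 14]{Br}. Take $t$ transcendental. Then $(r',\xi',a')\in\cH$ if and only if $(r',\xi'\cdot H,a')$ is proportional to $(r,\xi\cdot H,a)$. Thus $\rk\cH=\rho$ in the Gieseker case, while $\rk\cH\leq\rho+1$ in general.

\subsection{Recall on the local structure}

Let $x=[\bigoplus A_i^{\oplus n_i}]\in M_v$, where the $A_i$ are distinct stable objects of classes $a_i$. Its quiver has $a_i^2/2+1$ loops at the vertex $i$, and $(a_i,a_j)$ edges between $i\neq j$. For a dimension vector $\beta$ put $p(\beta):=1+\frac12(\sum\beta_ia_i)^2$. Let $\alpha:=(n_i)$ and $G:=\prod GL(n_i)$. Let $\mu$ be the moment map on the representations of dimension $\alpha$ of the doubled quiver.

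\begin{thm}[{\cite[Theorem 5.11]{Da}}, see also \cite{AS}]\label{thm:loc}
\'Etale locally on the good moduli spaces, $\fM_v$ near $x$ is isomorphic to $[\mu^{-1}(0)/G]$ near $0$.
\end{thm}

\begin{thm}[Crawley-Boevey]\label{thm:cb}
With this notation:
\begin{enumerate}
\item Suppose that $\alpha$ is a positive root, and that $p(\alpha)>\sum p(\beta_t)$ whenever $\alpha$ is a sum of two or more positive roots $\beta_t$. Then $\mu^{-1}(0)$ is reduced and irreducible, its general point is simple, and $\dim\mu^{-1}(0)/\!/G=2p(\alpha)$.
\item For any $\alpha$, the quotient $\mu^{-1}(0)/\!/G$ with its reduced structure is normal.
\item For any $\alpha$, the fibre of $\mu^{-1}(0)\to\mu^{-1}(0)/\!/G$ over $0$ has dimension at most $\dim G-1+p(\alpha)-\sum_i(a_i^2/2+1)$.
\end{enumerate}
\end{thm}

These are \cite[Theorem 1.2]{CB1} and \cite[Theorems 1.1 and 6.3]{CB3}. In particular $M_v$ is normal, as observed in \cite{AS}. So a bijective morphism from a reduced proper space onto $M_v$ is an isomorphism.

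\subsection{Determinant line bundles and generic stability conditions}

Assume $v^2>0$. Fix an additive lift $\lambda\mapsto F_\lambda$ of $\Lambda$ to $K(S)$. For $\lambda\in v^\perp$, let $\theta(\lambda)$ be the line bundle on $\fM_v$ with fibres $\det\RHom(F_\lambda,E)^{\pm1}$; the sign is fixed below. At the point $x$ above, $G$ acts on the fibre by the character
\begin{equation}\label{eq:char}
(g_i)\longmapsto\prod\det(g_i)^{\pm(\lambda,a_i)}.
\end{equation}
If this character is trivial, a generator of the fibre lifts to an invariant local section. Hence $\theta(\lambda)$ descends to a neighbourhood of $x$ when $\lambda\in L_x^\perp$, and to $M_v$ when this holds for all $x$ (Kempf's lemma, see \cite{DN} and \cite[Theorem 10.3]{Al}).

Let $\ell\in v^\perp\otimes\R$. An object $E\in\cA$ of class $v$ is \emph{$\ell$-semistable} if $(\ell,v(F))\leq0$ for all subobjects $0\neq F\subsetneq E$, and \emph{$\ell$-stable} if these inequalities are strict. By local finiteness of the walls, this is (semi)stability for the deformation $\sigma_\ell$ of $\sigma$ with central charge $Z-\epsilon(\ell,\cdot)$, where $0<\epsilon\ll1$. We take $\epsilon$ very general. The lattice attached to $\sigma_\ell$ is then $\cH\cap\ell^\perp$, and on it the central charge is unchanged.

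The inclusion of stacks induces a morphism $M_v(S,\sigma_\ell)\to M_v$, which is an isomorphism over $M_v^s$. It is a variation of GIT quotients (see \cite{AS}). Indeed, in the local model the one-parameter subgroups having a limit correspond to weighted filtrations in $\cA$, and (\ref{eq:char}) turns the Hilbert--Mumford criterion of \cite{K} into the inequalities above. With the right sign in the definition of $\theta$ we obtain:

\begin{quote}
$(*)$ Let $\ell$ be integral. An object is $\ell$-semistable if and only if some section of $\theta(k\ell)$, with $k>0$ and defined \'etale locally over $M_v$, does not vanish at it. The class $\theta(\ell)$ is relatively ample on $M_v(S,\sigma_\ell)$.
\end{quote}

\begin{thm}\label{thm:gen}
Let $v^2>0$ and let $\tau$ be $v$-generic. Then $M':=M_v(S,\tau)$ is a normal, irreducible projective variety with trivial canonical class. The map $\theta:v^\perp\to\Pic(M')$ is an isomorphism, independent of the chosen lift, and it extends to an isomorphism $N\simeq A^1(M')$. Moreover:
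\begin{enumerate}
\item If $v$ is not of O'Grady type, then $M'$ is terminal.
\item If $v$ is of O'Grady type, then $M'$ has an irreducible symplectic resolution $\widetilde M'$ with one exceptional prime divisor $\widetilde\Sigma$. The group $\Pic(\widetilde M')$ consists of the classes $\xi+\frac k2\widetilde\Sigma$, with $\xi\in N$ and $k\in\Z$, where $k$ is even if and only if $\xi\in v^\perp$. The Beauville square of such a class is $\xi^2-\frac32k^2$.
\end{enumerate}
\end{thm}

\begin{proof}
For primitive $v$ see \cite{Y} and \cite{BM1}. For $v$ of O'Grady type this is \cite[Theorem 3.4]{PR1}, extended to Bridgeland stability in \cite[Theorem 2.7]{MZ} and \cite{GGO}.

Let $v=mw$ be any other class. By \cite{BM1} and \cite{Sa}, the variety $M'$ is projective, symplectic, factorial and terminal, and it is birational to a Gieseker space for a generic polarization. Birational terminal projective varieties with trivial canonical class are isomorphic in codimension one. So $\Pic(M')=A^1(M')$ is free of rank $\rho+1$, by \cite{KLS} and \cite{PR2}. Fix a stable object $F_0$ of class $w$, and define $j:M_w(S,\tau)\to M'$ by $F\mapsto F\oplus F_0^{\oplus(m-1)}$. Then $j^*\circ\theta$ is the isomorphism $\theta$ of the primitive case. Thus $\theta$ is a split injection between free groups of equal rank, hence an isomorphism.
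\end{proof}

\section{The reduction to Mukai vectors of stable type}

The results of this section are a global counterpart of Crawley-Boevey's decomposition of quiver varieties \cite{CB2}. When $\rk\cH=2$ they are close to the study of totally semistable walls in \cite{BM2}.

\begin{lem}\label{lem:red}
If $v$ is not minimal, there is an effective class $s$ with $(v,s)<0$ which is not a sum of two or more effective classes. Any such $s$ is spherical, and $M_v\simeq M_{v-s}$. After finitely many such steps one reaches a class which is zero or minimal.
\end{lem}

\begin{proof}
Take an effective class pairing negatively with $v$, and decompose it as far as possible. One of the summands is a class $s$ as required. An object $A\in\cA$ of class $s$ must be stable. By (\ref{eq:ext}), $A$ is a summand of every polystable object of class $v$, and $s^2<0$. So $E\mapsto E\oplus A$ gives a bijective morphism $M_{v-s}\to M_v$. The process stops because $\Im Z$ has a positive lower bound on effective classes.
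\end{proof}

Since $v$ is a sum of effective classes, a minimal $v$ has $v^2\geq0$. We begin with the isotropic case.

Let $u$ be a primitive, effective, minimal isotropic class, and let $\tau$ be $u$-generic and close to $\sigma$. Then $\widetilde Y:=M_u(S,\tau)$ is a projective K3 surface with Picard lattice $u^\perp/\Z u$. Its twisted universal family $\mathscr U$ gives an equivalence $\Psi:D^b(S)\to D^b(\widetilde Y,\beta)$, where $\beta$ is a Brauer class and $\Psi(E)$ has fibres $\RHom(\mathscr U_y,E)[1]$; see \cite[sections 6 and 7]{BM1}.

\begin{lem}\label{lem:iso}
In this situation:
\begin{enumerate}
\item If $B\in\cA$ is stable and $k:=(u,v(B))>0$, then $\Psi(B)$ is a twisted vector bundle of rank $k$. If $k=1$, then $v(B)$ is spherical.
\item No stable object has class $du$ with $d\geq2$.
\item The morphism $\widetilde Y\to M_u$ is birational, and $M_{nu}\simeq M_u^{(n)}$.
\end{enumerate}
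\end{lem}

\begin{proof}
By minimality, the stable factors of an object of class $nu$ are all orthogonal to $u$. If a stable object $B$ is not a factor of any $\mathscr U_y$, then each $\RHom(\mathscr U_y,B)$ is concentrated in degree $1$. So $\Psi(B)$ is locally free of rank $(u,v(B))$. A twisted line bundle is spherical, which gives (1). A stable object of class $du$ with $d\geq2$ would have $\Psi(B)=0$, which gives (2).

Let $x\in M_{nu}$. Its dimension vector $\alpha$ lies in the radical of the quadratic form of its quiver. So every connected component of the quiver is extended Dynkin (a vertex with one loop is allowed), and on it $\alpha$ is a multiple of the minimal imaginary root $\delta$. The summand of $x$ with dimension vector $\delta$ has an isotropic class orthogonal to $u$, say $du$. By Theorems \ref{thm:loc} and \ref{thm:cb}(1) it deforms to a stable object, so $d=1$.

It follows that stable objects are dense in $M_u$. It also follows that $x$ is a sum of $n$ polystable objects of class $u$. This decomposition is unique, since the dimension vector of a summand of class $u$ lies in the radical, and so is one of the $\delta$. This proves (3).
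\end{proof}

\begin{lem}\label{lem:root}
Let $v$ be minimal with $v^2>0$. For every $x\in M_v$, the vector $\alpha$ is a root and $\dim_xM_v\geq v^2+2$.
\end{lem}

\begin{proof}
If the quiver were disconnected, we could write $v=a+b$, where $a$ and $b$ are non-zero sums of effective classes and $(a,b)=0$. Then $a^2=(a,v)\geq0$ and $b^2\geq0$, and the Hodge inequality would give $v^2=0$. So the quiver is connected. By minimality $\alpha$ lies in the fundamental region, hence is a root.

If a root fails the inequality in Theorem \ref{thm:cb}(1), it splits into smaller roots without decreasing the sum of the values of $p$. Iterating, we get $\alpha=\sum\beta_t$, where each $\beta_t$ satisfies that hypothesis and $\sum p(\beta_t)\geq p(\alpha)$. The direct sums of simple representations of dimensions $\beta_t$ give a cone of dimension at least $2p(\alpha)=v^2+2$.
\end{proof}

\begin{prop}\label{prop:hc}
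Let $v$ be minimal with $v^2=2n-2>0$, and not of stable type. Among the isotropic $u\in\cH$ with $(u,v)=1$, choose one with $\Im Z(u)$ least. Then $u$ is minimal, $M_v^s=\emptyset$ and $M_v\simeq M_u^{(n)}$.
\end{prop}

\begin{proof}
All such classes $u$ are primitive and effective. Suppose that $(u,s)<0$ with $s$ effective. Then $s$ is spherical. The reflected class $u'=u+(u,s)s$ lies in the closure of the positive cone, so $1\leq(u',v)=1+(u,s)(s,v)\leq1$. As $\Im Z(u')<\Im Z(u)$, this is a contradiction. So $u$ is minimal.

Let $x\in M_v$. Exactly one of its stable factors, counted with multiplicity, is not orthogonal to $u$. Its class $a$ has $(a,u)=1$, so it is spherical by Lemma \ref{lem:iso}. The other factors are spherical or of class $u$. Write $v=ku+a+b$, where $k$ is the number of factors of class $u$. Then $b^2\leq0$ and $(v,b)\geq0$, so
$$2n-2=2k+(a+b)^2=2k-2+2(v,b)-b^2\geq2k-2.$$
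Thus $k\leq n$.

A spherical class contains at most one stable object, so the points with a given $k$ form a set of dimension at most $2k$. By Lemma \ref{lem:root}, the points with $k=n$ are dense. Hence the direct sum morphism $M_{nu}\times M_{v-nu}\to M_v$ is surjective.

Since $k\leq n$, the points of $M_{v-nu}$ have only spherical factors, so this space is finite. A non-empty moduli space with non-zero minimal class has positive dimension, by Lemmas \ref{lem:iso} and \ref{lem:root}. So Lemma \ref{lem:red} reduces $v-nu$ to zero, and $M_{v-nu}$ is one point. The resulting morphism $M_{nu}\to M_v$ is bijective.
\end{proof}

We now turn to classes of stable type.

\begin{lem}\label{lem:num}
Let $v$ be of stable type. Write $v=\sum n_ia_i$, where the $a_i$ are effective (not necessarily distinct), $n_i\geq1$ and $\sum n_i\geq2$. Then
$$d:=v^2+2-\sum(a_i^2+2)\geq2.$$
If $d=2$ and $\Phi=\emptyset$, then $v$ is of O'Grady type and the decomposition is $v=w+w$.
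\end{lem}

\begin{proof}
We have $d-2=\sum t_i$, where $t_i:=n_i(v,a_i)-a_i^2-2$. If $a_i$ is spherical then $(v,a_i)\geq0$, and if $a_i$ is isotropic then $(v,a_i)\geq2$. In both cases $t_i\geq0$, and equality forces $\Phi\neq\emptyset$.

Let $a_i^2>0$ and $b:=v-a_i$, so that $t_i=(n_i-1)(v,a_i)+(a_i,b)-2$. If $(a_i,b)>2$, then $t_i>0$. Otherwise $b^2=(b,v)-(a_i,b)\geq-2$, so $b$ is effective. There are three cases.
\begin{itemize}
\item If $b^2=-2$, then $(a_i,b)=2$ and $(b,v)=0$, so $\Phi\neq\emptyset$.
\item If $b^2=0$, then $(a_i,b)=(b,v)=2$, so $\Phi\neq\emptyset$.
\item If $b^2>0$, the Hodge inequality gives $a_i=b$ and $a_i^2=2$.
\end{itemize}
In each case $t_i\geq0$, with equality only if $n_i=1$. The statement follows.
\end{proof}

\begin{prop}\label{prop:st}
Let $v$ be of stable type.
\begin{enumerate}
\item The stack $\fM_v$ is reduced, $M_v$ is irreducible of dimension $v^2+2$, and $M_v\setminus M_v^s$ has codimension at least $2$.
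\item Up to sign, every non-zero class satisfying (\ref{eq:L}) is the class of a direct summand of an object of $\fM_v$. We have $L=\sum_xL_x$.
\item Every element of $\Phi$ lies in $\Q v+\Q a$ for some $a$ satisfying (\ref{eq:L}). In particular $Q\subseteq L_\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
A decomposition of $\alpha$ into positive roots gives a decomposition of $v$ into effective classes. By Lemmas \ref{lem:root} and \ref{lem:num}, Theorem \ref{thm:cb}(1) therefore applies at every point. So $\fM_v$ is reduced and $M_v^s$ is dense. The space $M_v^s$ is irreducible, being open in the moduli space of a nearby generic stability condition. The polystable objects of type $(n_i,a_i)$ have codimension $d\geq2$. This proves (1).

Let $a\neq0$ satisfy (\ref{eq:L}). If $(a,v)>0$, then $a$ is effective by minimality. If $(a,v)=0$, we change its sign if necessary to make it effective. Now $(v-a)^2\geq-2$ and $(v-a,v)>0$, so $v-a$ is effective too. Both classes are realized in $\cA$. This gives the first claim of (2), and $L\subseteq\sum L_x$.

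Conversely, the stable factors of a point pair non-negatively with $v$, and these pairings add up to $v^2$. So all but at most one of them satisfy (\ref{eq:L}), and $L_x\subseteq L$.

For (3), the spherical elements of $\Phi$ satisfy (\ref{eq:L}). The class $r_u$ is spherical if $v^2=2$. If $v^2\geq4$, take $a=u$.
\end{proof}

\section{The exceptional divisors of the generic perturbations}

In this section $v$ is of stable type. The classes of subobjects of objects of $\fM_v$ form a finite set. Those not proportional to $v$ define a hyperplane arrangement in $v^\perp\otimes\R$, and $\ell$-(semi)stability is constant on each face. We call the open faces \emph{chambers} and the faces of codimension one \emph{facets}.

For a face $C$ we write $M_C:=M_v(S,\sigma_\ell)$, with $\ell\in C$ very general, and $\pi_C:M_C\to M_v$ for the natural birational morphism. The class $v$ is of stable type for every $\sigma_\ell$. If $C$ is a chamber, then $\sigma_\ell$ is generic and $A^1(M_C)=N$. The exceptional prime divisors of $\pi_C$ are the prime divisors disjoint from $M_v^s$.

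\subsection{The case of a single wall}

Here we assume $\rk\cH=2$. Fix $\ell\in v^\perp$ not orthogonal to $\cH$, and let $\pi_\pm:M_\pm\to M_v$ be the two generic perturbations given by $\pm\ell$. For $v$ primitive or of O'Grady type, the divisorial walls were classified in \cite{BM2} and \cite{MZ}. We need all multiplicities, and the exact class of the divisor in $A^1$.

\begin{prop}\label{prop:wall}
If $\Phi=\emptyset$, then $\pi_\pm$ has no exceptional divisor. Otherwise it has exactly one exceptional prime divisor, and the class of this divisor generates $Q$. In the latter case, if $v$ is of O'Grady type, this class is primitive in $N$ and has square $-2$ or $-1/2$.
\end{prop}

\begin{proof}
By symmetry we consider $\pi_+$. The lattice $\cH^\perp$ has corank one in $N$, and its classes descend to $M_v$. By the negativity lemma \cite[Lemma 3.39]{KM}, no non-zero combination of exceptional divisors is numerically trivial over $M_v$. So there is at most one exceptional prime divisor $D$.

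Suppose that $D$ exists. Its general object is $\ell$-stable, and lies over the locus of some polystable type $(n_i,a_i)$. This locus has codimension $d$, in the notation of Lemma \ref{lem:num}. By Theorem \ref{thm:cb}(3), the $\ell$-stable objects over one of its points form a family of dimension at most $d/2$. So $D$ has codimension at least $d/2$, and $d=2$. An object with factors of classes $w,w$ is not $\ell$-stable. Hence $\Phi\neq\emptyset$.

Assume from now on that $\Phi\neq\emptyset$.

\medskip
\emph{Case 1: there is a spherical class $s\in\cH\cap v^\perp$.} This always holds if $v^2=2$ or if $v$ is of O'Grady type, since then $r_u$, respectively $2r_u$, is spherical.

Take $s$ effective, and let $A\in\cA$ have class $s$. By minimality its factors lie in $\cH\cap v^\perp=\Z s$, so $A$ is stable. As $(\ell,s)\neq0$, either $\hom(E,A)=0$ for all $\ell$-semistable $E$, or $\hom(A,E)=0$ for all of them. So in families $\RHom(A,E)$ is locally a two-term complex of vector bundles of equal rank.

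The determinant of this complex is a section of $\theta(\pm s)$ on $M_+$, with no zeros on $M_v^s$. Since $\theta(s)$ is non-trivial, $D$ exists, and
$$\pm s=k[D],\qquad k\geq\ext^1(A,E)\ \text{ for general }E\in D.$$
If $s$ is primitive in $N$, then $k=1$ and $Q=\Z s$, as required.

Otherwise $v=2w$ is of O'Grady type and $s/2$ is a primitive element of $N$. Then $u:=(w-s)/2$ lies in $\cH$. It is isotropic, and $(u,s)=1$, $v=2s+4u$ and $r_u=s/2$. We must prove that $k\geq2$.

The lattice $\cH=\Z s\oplus\Z u$ is a hyperbolic plane. Its only spherical classes are $\pm s$, so $u$ is minimal. Let $E\in D$ be $\ell$-stable. Its $\sigma$-stable factors orthogonal to $u$ have class $u$. A factor whose class $a$ has $(a,u)=2$ would have $a=v-ju$ with $j>0$. Then $(a,s)<0$, against (\ref{eq:ext}). So by Lemma \ref{lem:iso}(1), the factors of $E$ are two copies of $A$ and four objects of class $u$.

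Suppose that $(\ell,s)<0$. As $(\ell,s+2u)=0$, we have $(\ell,u)>0$. By $\ell$-stability, a subobject $F\subset E$ of length $3$ must have class $2s+u$. Therefore
$$\hom(A,F)+\hom(F,A)\geq\chi(A,F)=3.$$
If $\hom(F,A)\geq2$, then $F$ surjects onto $A^{\oplus2}$, and the kernel has class $u$ and destabilizes $E$. So $\hom(A,F)\geq2$, and $\ext^1(A,E)=\hom(A,E)\geq2$. If $(\ell,s)>0$, use a quotient of length $3$ and reverse the arrows.

\medskip
\emph{Case 2: there is no such $s$.} Then $v^2\geq4$, the class $v$ is not of O'Grady type, and there is an isotropic $u\in\cH$ with $(u,v)=2$. This class is effective and primitive. We first show that $u$ and $a:=v-u$ are classes of stable objects.

Let $s\in\cH$ be effective and spherical. Put $j:=(s,v)\geq1$ and $k:=(s,u)$. The Gram determinant of $v,u,s$ vanishes, which gives
\begin{equation}\label{eq:gram}
k^2v^2=8+4jk.
\end{equation}
If $k\leq0$, this forces $k=-1$ and $j=1$. Then $u-s$ is isotropic with $(u-s,v)=1$, which is excluded. So $u$ is minimal. The factors of an object of class $u$ then lie in $\cH\cap u^\perp=\Z u$, so this object is stable. If $v^2=4$, the same argument applies to $a$.

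Let $v^2\geq6$, so that $a$ is effective and $a^2>0$. If $j<k$, then $k\geq2$ and (\ref{eq:gram}) gives $k^2v^2\leq4k^2$, which is false. So $(a,s)=j-k\geq0$, and $a$ is minimal. Suppose that an isotropic $u'\in\cH$ has $(u',a)=1$. Then $\cH$ is a hyperbolic plane with basis $u,u'$, and $a=u+2u'$. So $v=2(u+u')$ is of O'Grady type, which is excluded. Hence $a$ is of stable type, and Proposition \ref{prop:st} gives a stable object of class $a$.

Next we show that $\theta(2r_u)$ is trivial on $M_v^s$. By Lemma \ref{lem:iso}(1), $\Psi$ takes the universal family of stable objects to a twisted bundle $\mathscr V$ of rank $2$ on $\widetilde Y\times\fM_v^s$. Since $\Pic(\widetilde Y)$ is discrete, $\det\mathscr V$ is the external product of a twisted line bundle $\mathscr N$ on $\widetilde Y$ and a line bundle on $\fM_v^s$. Let $F\in D^b(\widetilde Y,\beta)$ have class orthogonal to $\Psi(v)$. Serre duality and $\mathscr V^\vee\simeq\mathscr V\otimes(\det\mathscr V)^{-1}$ give an isomorphism of line bundles on $\fM_v^s$:
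$$\det\RHom(F,\mathscr V)^{-1}\simeq\det\RHom(F^\vee\otimes\mathscr N,\mathscr V).$$
The operation $F\mapsto F^\vee\otimes\mathscr N$ fixes the class $\Psi(v)$, and the class of a point, which is $\pm\Psi(u)$. So it fixes $\Psi(r_u)$, and the claim follows. Hence $D$ exists and $[D]\in\Q r_u$.

Finally, consider a direct sum of stable objects of classes $u$ and $a$. Since $(u,a)=2$, its quiver has two vertices joined by two edges, besides the loops, and $\alpha=(1,1)$. By Theorem \ref{thm:loc} and $(*)$, near this point $\pi_+$ is the product of a smooth space with the resolution $T^*\mathbb P^1$ of an $A_1$ singularity. The fibre $\Gamma\simeq\mathbb P^1$ has $D\cdot\Gamma=-2$, and (\ref{eq:char}) gives $\theta(\lambda)\cdot\Gamma=\pm(\lambda,u)$. Since $(r_u,u)=2$, we get $[D]=\pm r_u$. This holds for every choice of $u$, so $[D]$ generates $Q$.
\end{proof}

\begin{lem}\label{lem:flop}
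The birational map $M_+\dashrightarrow M_-$ over $M_v$ is an isomorphism in codimension one. The induced automorphism $\varphi$ of $N$ satisfies $\varphi(\lambda)-\lambda\in Q$ for all $\lambda\in N$.
\end{lem}

\begin{proof}
If $v$ is not of O'Grady type, both varieties are terminal with trivial canonical class, which gives the first claim.

Otherwise the map $\widetilde M_+\dashrightarrow\widetilde M_-$ is an isomorphism in codimension one and preserves the Beauville form. It sends $\widetilde\Sigma_+$, which has square $-6$, either to $\widetilde\Sigma_-$ or to the strict transform of the exceptional divisor of $\pi_-$. By Theorem \ref{thm:gen} and Proposition \ref{prop:wall}, this strict transform has square $-2-\frac32k^2$ or $-\frac12-\frac32k^2$ with $k\in\Z$. Neither equals $-6$. So $\widetilde\Sigma_+$ goes to $\widetilde\Sigma_-$, and the first claim follows.

For $\lambda\in v^\perp$, the bundles $\theta(\lambda)$ on $M_+$ and $M_-$ agree on $M_v^s$. So $\varphi(\lambda)-\lambda\in Q$ by Proposition \ref{prop:wall}. In the O'Grady case this extends to all of $N$, because $2N\subseteq v^\perp$ and $Q$ is saturated in $N$.
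\end{proof}

\subsection{The general case}

We drop the assumption on the rank of $\cH$.

\begin{prop}\label{prop:exc}
For every chamber $C$, the exceptional prime divisors of $\pi_C$ span $Q$. Hence $A^1(M_v)\simeq N/Q$.
\end{prop}

\begin{proof}
Let $K_C\subseteq N$ be their span. The stability condition of a facet $W$ has a lattice $\cH_W\subseteq\cH$ of rank $2$. Section 4.1 applies to it, with the lattice $Q_W$ spanned by $\Phi\cap(\cH_W)_\Q$. Its two generic perturbations are given by the chambers $C'$ and $C''$ adjacent to $W$.

A divisor which is exceptional over $M_W$ is exceptional over $M_v$, so $Q_W\subseteq K_{C'}\cap K_{C''}$. The map $\varphi$ of Lemma \ref{lem:flop} takes $K_{C'}$ onto $K_{C''}$ and is the identity modulo $Q_W$. Therefore $K_{C'}=K_{C''}$, and $K_C$ does not depend on $C$. By Proposition \ref{prop:st}, the hyperplane $r^\perp$ belongs to the arrangement for every $r\in\Phi$. So $r\in Q_W$ for some facet $W$. This gives $Q\subseteq K_C$.

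Conversely, let $D\subset M_C$ be an exceptional prime divisor. Choose a chain of adjacent chambers $C=C_0,\dots,C_k=-C$, and let $W_j$ be the facet between $C_j$ and $C_{j+1}$. The general object of $D$ is stable for $C$. It is not stable for $-C$, since it has a proper non-zero subobject in $\cA$.

As long as this object is stable on the facet being crossed, it is stable in the next chamber, and it is the general object of the strict transform of $D$. So for some $j$, the strict transform of $D$ in $M_{C_j}$ is exceptional over $M_{W_j}$. Its class lies in $Q_{W_j}\subseteq Q$. Each crossing acts trivially on $N/Q$, so $[D]\in Q$.
\end{proof}

\section{Factoriality of $M_v(S,\sigma)$}

\subsection{The proof of Theorem \ref{thm:A}}

Let $v$ be of stable type. We need a converse to the descent statement of section 2.4. It does not follow directly from (\ref{eq:char}), because the polystable object at $x$ need not remain semistable after a perturbation.

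\begin{lem}\label{lem:fake}
Assume $\rk\cH=2$, with the notation of section 4.1. If $y\in M_v$ has a stable factor whose class is not proportional to $v$, then $\pi_+^{-1}(y)$ has positive dimension.
\end{lem}

\begin{proof}
Otherwise, by normality, $\pi_+$ is an isomorphism over an affine \'etale neighbourhood $U$ of $y$. By $(*)$, after shrinking $U$ there is a section $f$ of some $\theta(k\ell)$, $k>0$, on $\fM_v\times_{M_v}U$ which vanishes at no $\ell$-semistable object. In particular it has no zeros on the stable locus.

The morphism $\pi_-$ is surjective, so there is a $(-\ell)$-semistable object $E$ over $y$. If $E$ were also $\ell$-semistable, all its subobjects would be orthogonal to $\ell$, and all its factors would be proportional to $v$. So $E$ is not $\ell$-semistable, and $f$ vanishes at $E$ by $(*)$.

The zero locus of $f$ in $M_-\times_{M_v}U$ is therefore a non-empty divisor disjoint from the stable locus. So $\pi_-$ has an exceptional divisor over $U$. By Lemma \ref{lem:flop} so does $\pi_+$, a contradiction.
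\end{proof}

\begin{prop}\label{prop:desc}
Let $C$ be a chamber, $x\in M_v$ and $\lambda\in v^\perp$. If $\theta(\lambda)$ is trivial on $\pi_C^{-1}(x)$, then $\lambda\in L_x^\perp$.
\end{prop}

\begin{proof}
Choose $\ell\in C$ so that the line $\ell+\R\lambda$ meets only chambers and facets. Let $W$ be the first facet met in either direction, and let $C'$ be the next chamber. By $(*)$ applied at $W$, one of $\theta(\pm\lambda)$ is relatively ample for $M_C\to M_W$. So this morphism has finite fibres over all the points of $M_W$ lying over $x$.

By Lemma \ref{lem:fake}, the $W$-stable factors of these points all have classes proportional to $v$. Hence $C$, $W$ and $C'$ have the same semistable objects over $x$. The fibres of $\pi_C$ and $\pi_{C'}$ over $x$ then coincide, and $\theta(\lambda)$ is trivial on the latter too.

Take an $\ell$-semistable object $E$ over $x$. Continuing along the line, we find that $E$ is $(\ell+t\lambda)$-semistable for every $t\in\R$. So $\lambda$ is orthogonal to all the subobjects of $E$, and hence to all its stable factors.
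\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix a chamber $C$. Proposition \ref{prop:exc} gives $A^1(M_v)\simeq N/Q$. The map $\pi_C^*$ embeds $\Pic(M_v)$ in $\Pic(M_C)=v^\perp$. By section 2.4 and Proposition \ref{prop:desc}, its image is $\bigcap_xL_x^\perp$, which is $L^\perp$ by Proposition \ref{prop:st}.

The lattice $Q$ lies in the negative definite space $L_\Q\cap v^\perp_\Q$. So the sum of $Q$ and $L^\perp$ is direct, and $A^1(M_v)/\Pic(M_v)\simeq N/(Q\oplus L^\perp)$. This group has rank $\rk L-1-\rk Q$, which gives (1) and (2).

For (3), the class of $\lambda$ is Cartier at $x$ if and only if, for some $q\in Q$, the bundle $\theta(\lambda-q)$ is a pull-back over a neighbourhood of $x$. By section 2.4 and Proposition \ref{prop:desc}, this means that $\lambda-q\in L_x^\perp$.
\end{proof}

\begin{esem}
Passing to a wall can lower the index as well as raise it. Let $v=(2,0,-2k)$ with $k\geq1$. Suppose that $\cH=H^0(S,\Z)\oplus H^4(S,\Z)$ and that $v$ is minimal, as on the wall of the Uhlenbeck contraction when $\rho=1$. Then $L^\perp=NS(S)$.

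If $k=1$, then $Q=\Z\cdot\frac12(1,0,1)$ and $N=Q\oplus NS(S)$. So $M_v$ is factorial, although its generic perturbations have index $2$. If $k\geq2$, then $Q=\Z(2,0,2k)$ and $N=\Z(1,0,k)\oplus NS(S)$. So $M_v$ has index $2$, although its generic perturbations are factorial.
\end{esem}

\subsection{The proof of Theorem \ref{thm:B}}

The description of $M_v$ is given by Lemmas \ref{lem:red} and \ref{lem:iso} and Proposition \ref{prop:hc}. By Example \ref{es:sym}, it remains to see that the curves contracted by $\widetilde Y\to M_u$ span $R$.

Write $Z=(\Omega,\cdot)$. By \cite[Theorem 4.1]{BM1}, one of $\pm\Re\Omega$ gives a nef class on $\widetilde Y$ whose degree is zero exactly on the contracted curves. This class has positive square, and its orthogonal complement in $u^\perp/\Z u$ is $(\cH\cap u^\perp)/\Z u$. So the contracted curves are $(-2)$-curves with classes in $R$. Conversely, by Riemann--Roch, a class of square $-2$ in this complement is, up to sign, a sum of contracted curves.\qed

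\subsection{The proof of Theorem \ref{thm:C}}

Root systems attached to the exceptional divisors of symplectic varieties appear in the work of Markman \cite{Ma} and Namikawa \cite{Na}. In our case the root system can be read directly from $\Phi$.

We use the following properties of $c$. It is monotone under divisibility, $c(n)\leq n-1$, and $c(\lcm(n,n'))\leq c(n)+c(n')$. Also $c(\lcm(2,n))=c(n)$.

\subsubsection{The upper bound}

\begin{prop}\label{prop:up}
If $M_v(S,\sigma)$ is $\Q$-factorial of index $n$, then $c(n)\leq\rho$. For $M_v(S,H)$ we have $c(n)\leq\rho-1$.
\end{prop}

\begin{proof}
Consider a finite root system, possibly non-reduced, with root lattice $Q$ and weight lattice $P$. By the classification, an irreducible component of rank $k$ contributes to $P/Q$ a summand of order at most $k+1$. So the exponent $e$ of $P/Q$ satisfies $c(e)\leq\rk Q$.

For the symmetric products of Theorem \ref{thm:B}, apply this to $R$, whose rank is at most $\rho-1$. The index divides $\lcm(2,e)$, and the claim follows. By Lemma \ref{lem:red} we may now assume that $v$ is of stable type.

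For $\lambda\in N$ and $r\in\Phi$, the number $2(\lambda,r)/r^2$ is an integer. Indeed it equals $-(\lambda,r)$ if $r$ is spherical. If $r=r_u$, it equals $-2(\lambda,w-2u)$ in the O'Grady case and $(\lambda,u)$ otherwise. So the reflections in the elements of $\Phi$ preserve $N$ and the negative definite lattice $Q$. The orbit of $\Phi$ under the group they generate is a finite root system with root lattice $Q$, and the orthogonal projection maps $N$ into its weight lattice.

Let $N_0\subseteq N$ be the sublattice orthogonal to $Q$. We have shown that $eN\subseteq Q\oplus N_0$. As $M_v$ is $\Q$-factorial, $L^\perp=N_0\cap v^\perp$. If $v$ is not of O'Grady type, then $N_0=L^\perp$ and $n$ divides $e$.

Let $v$ be of O'Grady type. If $Q\subseteq v^\perp$, then $2N\subseteq v^\perp$ gives $\lcm(2,e)N\subseteq Q\oplus L^\perp$. Otherwise $\Phi$ contains a class $r_u=w/2-u$. Any $\gamma-\frac12(\gamma,w)w\in N_0$ is then orthogonal to $u$, so $(\gamma,w)=2(\gamma,u)$ is even. Thus $N_0=L^\perp$ again.

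In all cases $n$ divides $\lcm(2,e)$, so $c(n)\leq\rk Q\leq\rk\cH-1$. We conclude by the bounds on $\rk\cH$ in section 2.2.
\end{proof}

Since $\rho\leq20$, the conditions in Theorem \ref{thm:C} are necessary.

\subsubsection{The construction of the examples}

Let $R_n$ be the negative definite root lattice $\bigoplus A_{q-1}$, where $q$ runs over all the prime powers in the factorization of $n$. The group $R_n^*/R_n$ is cyclic of order $n$.

We use the following case of \cite[Corollary 1.12.3]{Ni}. An even lattice of signature $(t_+,t_-)$ with cyclic discriminant group embeds primitively in an indefinite even unimodular lattice of signature $(l_+,l_-)$, provided that $t_\pm\leq l_\pm$ and the ranks differ by at least $2$.

\begin{prop}\label{prop:ex1}
If $c(n)\leq19$, there are $S$, $H$ and a primitive $v$ such that $A^1(M_v(S,H))/\Pic(M_v(S,H))\simeq\Z/n\Z$.
\end{prop}

\begin{proof}
The rank of $R_n$ is $c(n)$, except when $n\equiv2\pmod4$. In that case it is $c(n)+1$ and $c(n)$ is even. So $\rk R_n\leq19$, and $R_n$ embeds primitively in the K3 lattice.

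Choose a primitive class $\eta$ orthogonal to $R_n$ with $\eta^2>2n$. By surjectivity of the period map, there is a projective K3 surface $S$ such that $NS(S)$ is the saturation of $R_n\oplus\Z\eta$. After reflections and a change of sign we may assume that $\eta$ is nef. The curves contracted by $\eta$ then form a basis of $R_n$.

Choose $\omega\in R_n^*$ which generates $R_n^*/R_n$ and is positive on these curves. For an integer $k\gg0$, the rational class $h:=k\eta+\omega$ is ample. Let $H$ be a polarization proportional to $h$, and let $v:=(0,\eta,k\eta^2)$. Then
$$\cH=\{(0,\xi,\xi\cdot h)\mid\xi\in NS(S),\ \xi\cdot h\in\Z\}.$$
If such a class is effective, then $\xi$ is an effective divisor by Riemann--Roch. As $\eta$ is nef, $v$ is minimal.

We have $n\,NS(S)\subseteq R_n\oplus\Z\eta$. So every $\xi\cdot\eta$ is a multiple of $\eta^2/n>2$, and no class of $\cH$ has pairing $1$ or $2$ with $v$. Hence $v$ is of stable type and
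$$Q=\{(0,\xi,\xi\cdot\omega)\mid\xi\in R_n\}\simeq R_n.$$
This lattice has corank one in $\cH$. By Theorem \ref{thm:A}, $M_v$ is $\Q$-factorial, and the orthogonal projection embeds $A^1(M_v)/\Pic(M_v)$ in $Q^*/Q$. The class $(1,k\eta,0)\in v^\perp$ has pairing $-\xi\cdot\omega$ with $(0,\xi,\xi\cdot\omega)$. So it maps to a generator.
\end{proof}

If $4$ divides $n$, then $c(n)$ is odd. So the integers with $c(n)=20$ are those of the form $e$ or $2e$, with $e$ odd and $c(e)=20$. The possible values of $e$ are $57$, $85$, $117$, $273$ and $385$.

\begin{prop}\label{prop:ex2}
Let $e$ be odd with $c(e)=20$. There are $S$, $\sigma$ and $w$ with $w^2=2$ such that $M_w(S,\sigma)$ has index $e$ and $M_{2w}(S,\sigma)$ has index $2e$.
\end{prop}

\begin{proof}
Let $\cH:=R_e\oplus\Z w$, with $w^2=2$. This lattice has signature $(1,20)$ and cyclic discriminant group. So it embeds primitively in the even unimodular lattice of signature $(4,20)$.

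Let $\omega$ generate $R_e^*/R_e$. By unimodularity, some integral class $\gamma$ projects to $\omega+w/2\in\cH^*$. The saturation $\Lambda$ of $\cH+\Z\gamma$ has signature $(2,20)$. Its orthogonal complement is positive definite of rank $2$, so it is the transcendental lattice of a projective K3 surface $S$ \cite{SI}. The primitive embedding of this complement is unique up to isometry \cite[Theorem 1.14.4]{Ni}. We may thus identify $\Lambda$ with the algebraic Mukai lattice of $S$.

Let $\eta$ generate $\cH^\perp\subset\Lambda$. Choose $\zeta\in R_e\otimes\R$ with $\zeta^2>-1$, orthogonal to no root of $R_e$. Put
$$Z:=(\pm\eta+i(w+\zeta),\cdot).$$
If $s=jw+\xi\in\cH$ is spherical with $j\neq0$, then $|(\zeta,\xi)|<\sqrt{2+2j^2}\leq2|j|$. So $\Im Z(s)$ has the sign of $j$. It follows that $Z$ vanishes on no spherical class of $\Lambda$. As $\eta$ and $w+\zeta$ span a positive plane, for one choice of sign $Z$ is the central charge of some $\sigma\in\mathrm{Stab}^\dagger(S)$, by \cite[Theorem 1.1]{Br}.

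The same inequality shows that $w$ is minimal. Since $(\cH,w)=2\Z$, both $w$ and $2w$ are of stable type. For both we have $Q=R_e$ and $L^\perp=\Z\eta$, so both spaces are $\Q$-factorial. By the proof of Proposition \ref{prop:up}, their indices divide $e$ and $2e$ respectively.

For $v=w$, the class $2\gamma-w\in w^\perp$ projects to $2\omega$, which has order $e$ in $Q^*/Q$. For $v=2w$, the class $\gamma-w/2\in N$ has order $e$ in $Q^*/Q$ and order $2$ in $N/v^\perp$. So its order in $N/(Q\oplus L^\perp)$ is $2e$.
\end{proof}

Propositions \ref{prop:up}, \ref{prop:ex1} and \ref{prop:ex2} prove points 1 and 2 of Theorem \ref{thm:C}. It remains to count. The odd prime powers that can occur are $3,5,7,9,11,13,17,19$. Listing the odd integers $e$ with $c(e)\leq b$ gives:
$$\begin{array}{l|ccccc}
b&4&12&16&18&20\\\hline
\text{number of such }e&3&13&20&27&32\\
\text{largest such }e&5&105&165&315&385
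\end{array}$$
The factors $2,4,8,16$ add $0,3,7,15$ to $c$. So there are $2\cdot27+20+13+3=90$ integers with $c(n)\leq19$, and $2\cdot32+20+13+3=100$ with $c(n)\leq20$. In both cases the largest is $8\cdot105=840$.\qed

\end{document}
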